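# Dimension reduction for AH algebras with the ideal property and arbitrary dimension growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Jiang, Li and Pasnicu proved that an AH algebra with the ideal property and no dimension growth can be rewritten using a short list of spaces of dimension at most three. We determine exactly which AH algebras with the ideal property admit such a reduction. With no assumption on the dimensions in the given system, a reduction exists if and only if the Cuntz semigroup has ℓ-comparison for some ℓ. In particular, slow dimension growth, strict comparison, 𝒵-stability and finite nuclear dimension each suffice. We also show that the decomposition rank of an AH algebra with the ideal property is 0, 1 or ∞.

## 1. Introduction

An *AH algebra* is an inductive limit $A=\lim(A_n,\varphi_{n,m})$, where each $A_n$ is a finite direct sum of blocks $PM_k(C(X))P$ with $X$ compact metric. It has the *ideal property* if every closed ideal is generated by its projections. Let $T_{II,k}=S^1\cup_k e^2$, let $T_{III,k}$ be its suspension, and put
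$$\mathcal Y=\{\mathrm{pt},\ [0,1],\ S^1,\ S^2\}\cup\{T_{II,k},\,T_{III,k}:k\ge2\}.$$
A *reduction* of $A$ is an AH presentation using only spaces from $\mathcal Y$.

### Previous results

Reductions are known in three settings.

* For real rank zero algebras with slow dimension growth, they are due to Dadarlat and Gong [D, G1, DG].
* For simple unital algebras, Gong [G2] treated very slow dimension growth. Through classification, work of Winter, Toms and Lin [W, To2, L] extends this to 𝒵-stability or strict comparison.
* For the ideal property, which contains both cases, Gong, Jiang, Li and Pasnicu [GJLP] assume $\sup\dim X<\infty$. They announce an extension to very slow dimension growth [GJLP, 2.6]. Jiang's refinement [J] and the classification by Gong, Jiang and Li [GJL] also assume bounded dimension.

There are also regularity results for non-simple algebras. A 𝒵-stable AH algebra has decomposition rank at most 2 [TW]. The paper [RT] and the recent preprints [Th, O1, O2] relate comparison, 𝒵-stability and nuclear dimension for algebras without elementary subquotients, and [O2] obtains nuclear dimension at most 1 for separable nuclear 𝒵-stable algebras. These results do not produce inductive limit decompositions. We do not use these preprints.

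### New results

In the Cuntz semigroup, write $x\le_s y$ if $(k+1)x\le ky$ for some $k$. The semigroup has *ℓ-comparison* if $x\le_s y_j$ for $j=0,\dots,\ell$ implies $x\le y_0+\dots+y_\ell$. The case $\ell=0$ is almost unperforation, or *strict comparison*.

Consider a system with connected spectra $X_{m,j}$ and partial maps $\varphi^{i,j}_{n,m}$ between blocks. It has *slow dimension growth* if for each $n$ there is $d$ such that, for every $K$ and all large $m$, each nonzero $\varphi^{i,j}_{n,m}$ satisfies
$$\dim X_{m,j}\le d\quad\text{or}\quad \operatorname{rank}\varphi^{i,j}_{n,m}(1)\ge K\dim X_{m,j}.$$

**Theorem A.** *For an AH algebra $A$ with the ideal property, the following are equivalent.*

1. *$A$ has a reduction.*
2. *$A$ has an AH presentation of bounded dimension.*
3. *$A$ has an AH presentation with slow dimension growth.*
4. *$A$ has decomposition rank at most one.*
5. *$A$ has finite nuclear dimension.*
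6. *$\mathrm{Cu}(A)$ is almost unperforated.*
7. *$\mathrm{Cu}(A)$ has ℓ-comparison for some ℓ.*

*If $A$ is presented with full matrix blocks $M_k(C(X))$, then the reduction can be taken with full matrix blocks.*

The main new implications are (7)⇒(1) and (7)⇒(4). The theorem of [GJLP] is (2)⇒(1). The algebra may be non-unital and may have elementary subquotients.

**Corollary B.** *Let $A$ be an AH algebra with the ideal property.*

(a) *If $A$ is 𝒵-stable, then (1)–(7) hold. The converse holds if $A$ has no nonzero elementary subquotient.*

(b) *$\dim_{\rm nuc}A=\operatorname{dr}A\in\{0,1,\infty\}$.*

(c) *The algebras satisfying any of (1)–(7) are classified by the invariant of [GJL].*

Neither the ideal property nor comparison can be omitted. The algebra $C([0,1]^4)\otimes M_{2^\infty}$ is 𝒵-stable and has no reduction [Ti]. Villadsen's simple AH algebras [V] fail (6).

### Method

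We replace Gong's decomposition theorem, which depends on the dimensions of the target spaces, by Theorem 8 below. Its proof uses only comparison in the limit algebra. We first approximate a homomorphism in trace norm by one that factors through an interval. We then enclose the error in a small, almost commuting projection.

The final intertwining is modelled on [D, G2, GJLP]. Unlike [GJLP], we do not ask the maps from the new blocks into $A$ to be homomorphisms. This removes the remaining need for dimension bounds.

## 2. Conventions and quoted results

We write $x\approx_\varepsilon y$ for $\|x-y\|<\varepsilon$, and $\operatorname{her}(y)$ for the hereditary subalgebra generated by $y$. Matrix extensions of a map are denoted by the same letter. The abbreviations cpc and ucp mean completely positive contractive and unital completely positive.

A *complex* is a connected finite simplicial complex with a base point, and $C_0(X)$ denotes the functions vanishing at that point. Let $\mathcal S$ be the class of finite direct sums of algebras $M_k(C(Y))$ with $Y\in\mathcal Y$. An *interval algebra* is one in which only the point and $[0,1]$ occur.

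A cpc map $\mu:D\to E$ is *$(G,\delta)$-multiplicative* if $\mu(gh)\approx_\delta\mu(g)\mu(h)$ for $g,h\in G$. It is *$(G,\delta)$-split* if there are homomorphisms $\rho:D\to M_r(E)$ and $\rho':D\to M_{1+r}(E)$ with
$$\mu(g)\oplus\rho(g)\approx_\delta\rho'(g)\qquad(g\in G).$$

Let $H=\bigoplus_jM_{k_j}(C(Z_j))$. An *amplification* $\sigma:H\to H^+$ is a direct sum of maps
$$M_{k_j}(C(Z_j))\to M_{(1+L_j)k_j}(C(Z_j)),\qquad f\mapsto\operatorname{diag}\big(f,f(z_{j,1}),\dots,f(z_{j,L_j})\big),$$
where $L_j\ge 0$.

We use the following known results. Numbering in [GJLP] refers to the arXiv version.

**(Q1)** [GJLP, Proposition 3.10]. Let $X$ be a complex, $F\subset C(X)$ finite and $\varepsilon>0$. There are a finite set $G$ and $\delta>0$ with the following property. For every path $\mu_s:C(X)\to E$, $s\in[0,1]$, of ucp $(G,\delta)$-multiplicative maps, there are $\lambda(f)=\operatorname{diag}(f(x_1)1_E,\dots,f(x_L)1_E)$ and a unitary $u\in M_{1+L}(E)$ such that $u(\mu_0\oplus\lambda)u^*\approx_\varepsilon\mu_1\oplus\lambda$ on $F$.

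**(Q2)** [DL]. For a complex $X$ and separable $E$, the natural map from homotopy classes of asymptotic morphisms $C_0(X)\to E\otimes\mathcal K$ to $KK(C_0(X),E)$ is bijective. By Choi–Effros, the asymptotic morphisms and homotopies can be taken cpc.

**(Q3)** [S, DN, D]. For $Y\in\mathcal Y$ and any complex $X$, every class in $KK(C_0(Y),C_0(X))$ is represented by a homomorphism $C_0(Y)\to M_r(C_0(X))$ for some $r$.

No bound on $\dim X$ is involved here. Homotopy classes of such homomorphisms form the connective group $kk(X,Y)$. For $Y\in\mathcal Y$, reduced connective and periodic K-homology agree in positive degrees. So $kk\to KK$ is bijective when $X$ is a sphere of positive dimension, and surjectivity in general follows by induction over cells.

**(Q4)** [GJLP, Lemmas 3.4 and 3.6]. Let $Y$ be $S^2$, $T_{II,k}$ or $T_{III,k}$. Let $F\subset M_l(C(Y))$ be finite, with weak variation
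$$\sup_{y,y'}\ \inf_{u\in U(l)}\ \max_{f\in F}\|uf(y)u^*-f(y')\|<\varepsilon .$$
There are $G,\delta,L$ with the following property. Let $W$ be a complex of dimension at most 3, and let $\alpha_0:M_l(C(Y))\to M_r(C(W))$ be cpc, with $\alpha_0(1)$ a projection of rank at least $12l$. Suppose $\alpha_0$ is $(G,\delta)$-split with $\rho'(1)=\alpha_0(1)\oplus\rho(1)$. If $\alpha_1$ is a homomorphism given by point evaluations and $[\alpha_1(1)]\ge L[\alpha_0(1)]$, then $\alpha_0\oplus\alpha_1$ is within $3\varepsilon$ on $F$ of a homomorphism with the same unit.

**(Q5)** [GJLP, Proposition 4.1]. Let $(A_n,\varphi_n)$ and $(D_n,\psi_n)$ be inductive systems, and let $\alpha_n:D_n\to A_n$ and $\beta_n:A_n\to D_{n+1}$ be cpc. Let $F_n\subset A_n$ and $E_n\subset D_n$ be finite sets whose images have dense union in the unit balls of the limits. Suppose that $\sum\varepsilon_n<\infty$ and:

* $\varphi_n(F_n)\cup\alpha_{n+1}(E_{n+1})\subset F_{n+1}$ and $\psi_n(E_n)\cup\beta_n(F_n)\subset E_{n+1}$;
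* $\alpha_n$ is $(E_n,\varepsilon_n)$-multiplicative and $\beta_n$ is $(F_n,\varepsilon_n)$-multiplicative;
* $\alpha_{n+1}\beta_n\approx_{\varepsilon_n}\varphi_n$ on $F_n$ and $\beta_n\alpha_n\approx_{\varepsilon_n}\psi_n$ on $E_n$.

Then the limits are isomorphic.

**(Q6)** [G2, Lemmas 1.6.1 and 1.6.8]. A sufficiently multiplicative cpc map on $\bigoplus M_{k_j}(C(Z_j))$ is close, on a prescribed finite set, to a cpc map that is a homomorphism on the constant functions. If every $Z_j$ is a point, an interval or a circle, it is close to a homomorphism. Both statements are uniform in the codomain.

## 3. Consequences of the ideal property

In this section $A=\lim A_n$ has the ideal property and all blocks have connected spectra. The first lemma is a version of results of Pasnicu; compare [GJLP, 2.19–2.20].

**Lemma 1.** *Let $H=PM_k(C(X))P$ and let $\rho:H\to A_n$ be a homomorphism. Fix $a\in(A_n)_+$, a finite set $F\subset H$, and $\varepsilon,r,N>0$. For all large $m$, the following hold in each block of $A_m$. Here $\rho'$ is the component of $\varphi_{n,m}\rho$ in that block.*

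(a) *The image of $a$ has norm less than $\varepsilon$ or is nowhere zero.*

(b) *Let $S\subset X$ be the spectrum of $\rho'$, and $S_y$ that of $\mathrm{ev}_y\circ\rho'$. Every point of $S$ is at distance less than $r$ from every $S_y$.*

(c) *If $\operatorname{rank}\rho'(1)<N$, then $\rho'$ is within $\varepsilon$ on $F$ of a homomorphism with finite-dimensional range and the same unit.*

*Proof.* (a) Let $I_m\subset A_m$ be the ideal generated by $\varphi_{n,m}(a)$. Let $J_m$ be the ideal generated by the projections of $I_m$. By connectedness, $J_m$ is the sum of the blocks in which $\varphi_{n,m}(a)$ is nowhere zero. Every projection in the ideal $\lim I_m$ is equivalent to one coming from some $I_m$. The ideal property therefore gives $\lim J_m=\lim I_m$. Hence $\operatorname{dist}(\varphi_{n,m}(a),J_m)\to0$.

(b) Cover $X$ by finitely many open balls of radius $r/4$ with centres $u_i$. Apply (a), with tolerance $1/2$, to the images of the functions $(1-2\operatorname{dist}(\cdot,u_i)/r)_+$. If $S$ meets the $i$-th ball, then every $S_y$ meets the concentric ball of radius $r/2$.

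(c) Apply (b) with a small radius $r'$. Then $S$ is covered by fewer than $N$ open $r'$-balls. So it splits into finitely many relatively clopen sets of diameter at most $2Nr'$. If $r'$ is small enough, each piece lies in a member of a fixed trivializing cover for $P$, and $F$ varies on it by less than $\varepsilon$. On each piece, replace $f$ by its value at one point. ∎

**Proposition 2.** *If the system has slow dimension growth, then $\mathrm{Cu}(A)$ is almost unperforated.*

*Proof.* The functor Cu is continuous, and we may pass to matrix algebras. So it suffices to take $a,b\in(A_n)_+$ with $(k+1)[a]\le k[b]$ in $\mathrm{Cu}(A_n)$ and $\varepsilon>0$, and to show that $(a-2\varepsilon)_+\precsim b$ at a later stage.

By Lemma 1(a), we may assume that $a,b$ lie in one block $H$ and that $a$ is nowhere zero. Then $\operatorname{rank}b(x)\ge\operatorname{rank}a(x)+1$ everywhere. Choose $0<\delta<\varepsilon$ with $(k+1)[(a-\varepsilon)_+]\le k[(b-\delta)_+]$.

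Let $\rho$ be a partial map from $H$ to a block over $X_{m,j}$, and put $\nu=\operatorname{rank}\rho(1)/\operatorname{rank}1_H$. Pointwise, $\operatorname{rank}\rho(b)\ge\operatorname{rank}\rho(a)+\nu$. If $\nu\ge\dim X_{m,j}$, this rank gap gives $\rho(a)\precsim\rho(b)$ by [To1, Theorem 4.6].

For large $m$, slow dimension growth bounds $\operatorname{rank}\rho(1)$ for all remaining partial maps, independently of $m$. By Lemma 1(c), each of them is within $\delta$ on $\{a,b\}$ of a homomorphism $\rho'$ with finite-dimensional range. Comparing ranks in that range gives
$$(\rho(a)-2\varepsilon)_+\precsim(\rho'(a)-\varepsilon)_+\precsim(\rho'(b)-\delta)_+\precsim\rho(b).\qquad∎$$

## 4. Comparison and tracial approximation

Fix $\ell$, and put $M=\ell+1$ and $\kappa=1/(32M^3)$.

Call a nonzero algebra $B=\lim B_m$ *$N$-admissible* if it is a unital AH limit with connected spectra, the unit of every block has rank at least $N$, and $\mathrm{Cu}(B)$ has ℓ-comparison.

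Traces are extended to matrices without normalization, and $d_\tau(a)=\lim\tau(a^{1/n})$. An inequality involving $\tau$ is asserted for all tracial states of $B$.

**Lemma 3.** *Let $B$ be $N$-admissible and $\alpha>0$. The following hold in $M_\infty(B)$.*

(a) *If $a,b_0,\dots,b_\ell$ are positive and $d_\tau(a)<d_\tau(b_j)$ for each $j$, then $a\precsim b_0\oplus\dots\oplus b_\ell$.*

(b) *There is a projection $s$ with $\alpha\le\tau(s)\le\alpha+1/N$.*

(c) *For each positive contraction $y$ there is a positive contraction $w$ with $|\tau(w)-\alpha\tau(y)|<1/N$ and $d_\tau(w)\le\tau(w)+1/N$.*

*Proof.* (a) Every nonzero quotient of $B$ has a tracial state, so each $b_j$ is full. Since $B$ is nuclear, its lower semicontinuous normalized dimension functions are the $d_\tau$. Passing to lower semicontinuous regularizations shows that every normalized dimension function is strictly smaller on $(a-\varepsilon)_+$ than on $b_j$. By [OPR, Proposition 2.1], this and fullness give $[(a-\varepsilon)_+]\le_s[b_j]$. Apply ℓ-comparison and let $\varepsilon\to0$.

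(b) Over each block of $B_1$, with unit $P$, take a trivial projection of rank $\lceil\alpha\operatorname{rank}P\rceil$.

(c) This is the rank approximation of [BPT]. Approximate $y$ by a positive $y'$ from a finite stage. On each block put $u(x)=\alpha\operatorname{Tr}y'(x)$ and $w=\operatorname{diag}\big(\min(1,(u-j)_+)\big)_{j\ge0}$. Then $\operatorname{Tr}w=u$ and $\operatorname{rank}w\le u+1$. Now integrate. ∎

The next proof adapts Winter's construction of orthogonal elements; compare [W] and [RT, §3]. We use Lemma 3(c) in place of finite nuclear dimension.

**Lemma 4.**

(a) *Let $B$ be $N$-admissible, let $a\in M_\infty(B)_+$, and let $y\in M_\infty(B)$ be a positive contraction. If $\tau(y)\ge1/(\kappa N)$ and $d_\tau(a)<\kappa\tau(y)$, then $a\precsim y$.*

(b) *There are numbers $\eta_N\to0$, depending only on ℓ, with the following property. For every positive contraction $y$ in an $N$-admissible algebra, there is a positive contraction $b\in\operatorname{her}(y)$ with*
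$$\tau(b-b^2)\le\eta_N,\qquad\tau(b)\ge\tfrac\kappa2\tau(y)-\eta_N.$$

*Proof.* (a) Write $t=\tau(y)$ and $\alpha=1/(4M^2)$, so that $\alpha t\ge8/N$. Take $w$ from Lemma 3(c) and put $w'=(w-\frac18)_+$. Then
$$d_\tau(w)\le2\alpha t\le t/2,\qquad \tau(w')\ge\alpha t/2.$$

Put $z_0=y$. Suppose that $j\le\ell$ and that $z_j\in\operatorname{her}(y)_+$ satisfies $d_\tau(z_j)\ge(1-\frac j{2M})t$. This exceeds $t/2$, so $w\precsim z_j^{\oplus M}$ by Lemma 3(a). Hence $w'=\sum_{i=1}^Mv_i^*v_i$ with $v_iv_i^*\in\operatorname{her}(z_j)$. The element $a_j=\sum_i v_iv_i^*$ satisfies
$$\|a_j\|\le M,\qquad\tau(a_j)\ge\alpha t/2,\qquad d_\tau(a_j)\le2M\alpha t=t/(2M).$$
Put $y_j=(a_j-\frac1{8M})_+$. Then $Md_\tau(y_j)\ge\tau(y_j)\ge\alpha t/4$, so $d_\tau(y_j)\ge\kappa t$.

Choose a continuous $f:[0,\infty)\to[0,1]$ with $f(0)=0$ and $f=1$ on $[\frac1{8M},\infty)$. Put $z_{j+1}=(1-f(a_j))z_j(1-f(a_j))$. This element lies in $\operatorname{her}(z_j)$ and is orthogonal to $y_j$. Subadditivity of rank gives $d_\tau(z_{j+1})\ge d_\tau(z_j)-d_\tau(a_j)$, so the induction continues.

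We obtain orthogonal elements $y_0,\dots,y_\ell\in\operatorname{her}(y)$. By Lemma 3(a), $a\precsim\sum y_j\precsim y$.

(b) Choose a projection $s$ with $5/(\kappa N)\le\tau(s)\le6/(\kappa N)$, and put $y'=y\oplus s$. Apply Lemma 3(c) to $y'$ with $\alpha=\kappa/2$. The resulting $w$ satisfies
$$d_\tau(w)<\tfrac\kappa2\tau(y')+2/N<\kappa\tau(y')\le7.$$
By (a), $(w-1/N)_+=v^*v$ with $vv^*\in\operatorname{her}(y')$. Let $b\in\operatorname{her}(y)$ be the upper left entry of $vv^*$. Then
$$d_\tau(b)\le\tau(w)+1/N,\qquad\tau(b)\ge\tau(w)-7/N-\tau(s).$$
Since $\tau(b-b^2)\le d_\tau(b)-\tau(b)$, both estimates follow. ∎

Write $\|x\|_2=\sup_\tau\tau(x^*x)^{1/2}$. Every complex is a continuous image of $[0,1]$.

**Lemma 5.** *Let $Z$ be a complex, $\gamma:[0,1]\to Z$ a continuous surjection, $G\subset C(Z)$ finite and $\eta>0$. For all large $N$ the following holds. If $B$ is $N$-admissible, $\varphi:C(Z)\to B$ is a homomorphism and $p=\varphi(1)$, then there is a positive contraction $h\in pBp$ with*
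$$\|\varphi(f)-(f\circ\gamma)(h)\|_2<\eta\qquad(f\in G).$$
*The functional calculus is taken in $pBp$.*

*Proof.* Suppose not. Take counterexamples $\varphi_N:C(Z)\to B^{(N)}$ with $B^{(N)}$ $N$-admissible. For a free ultrafilter $\omega$, put
$$\mathcal M=\prod B^{(N)}\big/\{(x_N):\lim\nolimits_\omega\|x_N\|_2=0\}.$$
Let $\varphi:C(Z)\to\mathcal M$ be the induced map. From now on $\tau$ ranges over the limit traces of $\mathcal M$.

We use Kirchberg's ε-test in the following form. Consider countably many conditions on finitely many contractions in $\mathcal M$, each a \*-polynomial relation or a trace inequality. If every finite subfamily can be met with arbitrarily small error, uniformly in $\tau$, then all can be met exactly.

*Step 1. Let $y,g\in\mathcal M$ be positive contractions with $yg=g$, and let $r$ be a projection. Then there is a projection $q$ with*
$$yq=q,\qquad rq=0,\qquad\tau(q)\ge\tfrac\kappa2(\tau(g)-\tau(r)).$$

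Put $x=y(1-r)y$. Choose a continuous $f_k:[0,1]\to[0,1]$ that vanishes on $[0,1-1/k]$ and has $f_k(1)=1$. In the von Neumann algebra of $\tau$, the element $x$ acts as the identity on $\operatorname{supp}(g)\wedge(1-r)$. Thus $\tau(f_k(x))\ge\tau(g)-\tau(r)$.

Lift $x$ to positive contractions $x_N$ and apply Lemma 4(b) to $f_k(x_N)$. This gives a projection $b\in\mathcal M$ that satisfies the required trace inequality and $b(1-x)b\le1/k$. Since $1-x=(1-y^2)+yry$, we get $\|(1-y)b\|\le k^{-1/2}$ and $\|rb\|\le2k^{-1/2}$. The ε-test gives $q$.

*Step 2.* Embed $Z$ in $\mathbb R^d$ with the supremum norm, and fix a finite open cover $(U_i)$ of $Z$. Call a family $(q_i)$ of orthogonal projections *adapted* if each $q_i$ commutes with $\varphi(C(Z))$ and $\varphi(f)q_i=0$ whenever $f|_{U_i}=0$. Put $c=(2/\kappa+5^d)^{-1}$.

*We claim that every projection $p\le\varphi(1)$ commuting with $\varphi(C(Z))$ dominates an adapted family with $\tau(\sum q_i)\ge c\,\tau(p)$.*

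For small $t>0$, take a partition of unity $(g_v)_{v\in t\mathbb Z^d}$, with $g_v$ supported in the closed cube of radius $t$ about $v$. Let $0\le g'_v\le1$ equal one on that cube and be supported in the closed cube $V_v$ of radius $5t/4$. Each $V_v$ meets at most $5^d$ of these cubes. The cubes can be sorted into $3^d$ classes, each consisting of disjoint cubes.

Order the finitely many $v$ with $V_v\cap Z\ne\emptyset$. We choose projections $q_v$ inductively. Let $r_v$ be the sum of the earlier $q_{v'}$ with $V_{v'}\cap V_v\neq\emptyset$. Step 1 gives a projection $q_v$ with
$$\varphi(g'_v)p\,q_v=q_v,\qquad r_vq_v=0,\qquad\tau(q_v)\ge\tfrac\kappa2\big(\tau(\varphi(g_v)p)-\tau(r_v)\big).$$
Projections belonging to disjoint cubes are automatically orthogonal. So the $q_v$ are orthogonal subprojections of $p$. Summing over $v$ gives
$$\tau(p)\le(2/\kappa+5^d)\sum_v\tau(q_v).$$

For small $t$, each $V_v\cap Z$ lies in some $U_{i(v)}$. Put $q_i=\sum_{i(v)=i}q_v$ and pick $z_v\in V_v\cap Z$. Then $\varphi(f)q_i=0$ if $f|_{U_i}=0$. Also
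$$\varphi(f)q_i-\sum_{i(v)=i}f(z_v)q_v=\sum_{i(v)=i}\varphi\big((f-f(z_v))g'_v\big)q_v.$$
Within one of the $3^d$ classes, the terms on the right have orthogonal ranges and orthogonal sources. The norm of the sum is therefore at most $3^d\max_v\operatorname{osc}(f|_{V_v\cap Z})$. Applying this to $f$ and $\bar f$ shows that $\|[\varphi(f),q_i]\|\to0$ as $t\to0$. The ε-test proves the claim.

*Step 3.* We finish with a geometric series argument, as in [W]. Choose nonempty sets $U_i$ on which every $f\in G$ oscillates by less than $\eta/2$. Apply Step 2 to $\varphi(1)$, then to the remaining projection, and so on. After $k$ rounds, summing the families gives an adapted family with $\tau(\varphi(1)-\sum q_i)\le(1-c)^k$.

Choose $t_i$ with $\gamma(t_i)\in U_i$ and put $h=\sum t_iq_i$. For $f\in G$ and large $k$,
$$\|\varphi(f)-(f\circ\gamma)(h)\|_2\le\eta/2+2\|f\|(1-c)^{k/2}<\eta.$$
Lifting $h$ to positive contractions under the projections $\varphi_N(1)$ gives a contradiction. ∎

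## 5. The decomposition theorem

The next lemma is a local form of the Weyl–von Neumann–Voiculescu absorption argument.

**Lemma 6.** *For every $\beta>0$ there are $s_1,\dots,s_T\in[0,1]$ with the following property. Let $p,e_1,\dots,e_T$ be orthogonal projections in a unital C\*-algebra $B$. Let $h_0,a\in pBp$ be positive contractions with $a^{\oplus T}\precsim e_l$ for all $l$. Put $e_0=\sum e_l$ and $h=h_0+\sum s_le_l$. Then there is a projection $e\le p+e_0$ with*
$$e\sim e_0,\qquad\|[e,h]\|<\beta,\qquad\|(1-e)a\|<\beta.$$

*Proof.* For small $r>0$, choose points $s_l$ and continuous functions $g_l\ge0$ on $[0,1]$, with $g_l$ supported within $r$ of $s_l$ and $\sum g_l^2=1$.

Put $b=\sum g_l(h_0)a^2g_l(h_0)$, so that $b\precsim e_l$ for each $l$. Let $u=f(b)$, where $0\le f\le1$ vanishes near $0$. Then $u=v_l^*v_l$ for some $v_l\in e_lBp$. Put $V=\sum v_lg_l(h_0)\in e_0Bp$. We have
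$$V^*V=\sum g_l(h_0)\,u\,g_l(h_0)\le p.$$
The possible elements $u$ contain an approximate unit of $\operatorname{her}(b)$. So we can arrange $\|(p-V^*V)a\|<\beta^2$.

The terms of $hV-Vh=\sum v_lg_l(h_0)(s_l-h_0)$ have orthogonal ranges. Hence $\|[h,V]\|\le r$.

Put $W=V^*+(e_0-VV^*)^{1/2}$. Then $W^*W=e_0$, so $e=WW^*$ is a projection equivalent to $e_0$. Since $pep=V^*V$, we get $\|(1-e)a\|<\beta$. Polynomial approximation of the square root shows that $\|[e,h]\|<\beta$ once $r$ is small enough, depending only on $\beta$. ∎

**Proposition 7.** *Let $Z$ be a complex and $\gamma:[0,1]\to Z$ a continuous surjection. Let $F,G\subset C(Z)$ be finite, let $\varepsilon,\delta,c>0$, and let $z_1,\dots,z_L\in Z$. Let $x_1,\dots,x_t\in Z$ be distinct points such that every $z\in Z$ has an index $i(z)$ with $|f(z)-f(x_{i(z)})|<\varepsilon$ for all $f\in F$.*

*There is $N$ with the following property. Let $B=\lim B_m$ be $N$-admissible, and let $\varphi:C(Z)\to B_1$ be a unital homomorphism. Let $y_i\in B_1$ be positive contractions with*
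$$\varphi(f)y_i=f(x_i)y_i\quad(f\in C(Z)),\qquad\tau(y_i)\ge c.$$
*Then in some $B_m$ there are projections with $e+e'+r_1+\dots+r_L=1$ and $r_k\sim e$, and unital homomorphisms*
$$\varphi_1:C(Z)\to(e+e')B_m(e+e'),\qquad\xi:C[0,1]\to e'B_me',$$
*such that*

(a) *$\varphi(f)\approx_\varepsilon\varphi_1(f)+\sum_kf(z_k)r_k$ for $f\in F$;*

(b) *$\varphi_1(g)\approx_\delta e\varphi_1(g)e+\xi(g\circ\gamma)$ for $g\in G$.*

*Proof.* Assume that $G$ is a self-adjoint set of contractions, and put $\delta_1=\delta/8$. Choose constants in the following order.

* Choose $0<\beta<\delta_1$ such that, for any positive contraction $h$ and projection $e'$ with $\|[h,e']\|<\beta$, we have $(g\circ\gamma)(h)e'\approx_{\delta_1}(g\circ\gamma)(e'he')$ for $g\in G$. The right side is computed in the corner of $e'$.
* Take $s_1,\dots,s_T$ from Lemma 6.
* Choose $\alpha>0$ with $2\alpha T(L+1)<\kappa c$.
* Choose $\eta>0$ with $2|G|\eta^2/\delta_1^2<\kappa\alpha/T$.
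* Choose $N\ge1/(\kappa\alpha)$ so large that Lemma 5 holds for $G$ and $\eta$.

By Lemma 3(b), there is a projection $s$ with $\alpha\le\tau(s)\le2\alpha$. By Lemma 4(a), each $\operatorname{her}(y_i)$ contains $T(L+1)$ orthogonal copies of $s$. These can be found at a finite stage. The $y_i$ are mutually orthogonal, because the $x_i$ are distinct. So at that stage we can choose mutually orthogonal projections
$$e_l\in\operatorname{her}(y_{i(\gamma(s_l))}),\quad e_l\sim s,\qquad\qquad r_k\in\operatorname{her}(y_{i(z_k)}),\quad r_k\sim e_0:=\textstyle\sum_le_l.$$
The map $\varphi$ acts by a point evaluation on each of them. Put $p=1-e_0-\sum r_k$ and
$$\varphi_1(f)=p\varphi(f)+\sum_lf(\gamma(s_l))e_l.$$
This is a homomorphism, and (a) holds by the choice of $i(z)$.

Apply Lemma 5 to $p\varphi$ to get $h_0\in pBp$. Put $h=h_0+\sum s_le_l$. With functional calculus in the corner of $p+e_0$, put
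$$\Delta_g=\varphi_1(g)-(g\circ\gamma)(h)\in pBp,\qquad x=\sum_{g\in G}\Delta_g^*\Delta_g.$$
Then $\tau(x)\le|G|\eta^2$. Let $a=\chi(x)$, where $0\le \chi\le1$ is continuous, vanishes on $[0,\delta_1^2/2]$ and equals one on $[\delta_1^2,\infty)$. Then
$$\|\Delta_g(1-a)\|\le\delta_1,\qquad d_\tau(a)\le2\tau(x)/\delta_1^2<\kappa\alpha/T.$$

Lemma 4(a) gives $a^{\oplus T}\precsim e_l$. Take $e$ from Lemma 6 and put $e'=p+e_0-e$. Let $\xi$ be the functional calculus of $e'he'$ in $e'Be'$. Since $\|ae'\|<\beta$, we have $\|\Delta_ge'\|<3\delta_1$. Hence
$$\varphi_1(g)e'\approx_{4\delta_1}\xi(g\circ\gamma)\qquad(g\in G).$$
Taking adjoints gives $\|e'\varphi_1(g)e\|<4\delta_1$. These two estimates prove (b) in $B$.

The map $\varphi_1$ and the $r_k$ already lie at a finite stage. The projection $e\le\varphi_1(1)$, its equivalence with $e_0$, and the positive contraction $e'he'$ can be approximated from a finite stage with the same relations. The strict inequalities in (b) then hold at a sufficiently late stage. ∎

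**Theorem 8.** *Let $A=\lim A_n$ have full matrix blocks over complexes. Suppose that $A$ has the ideal property and that $\mathrm{Cu}(A)$ has ℓ-comparison. Let $F\subset A_n$ be finite and $\varepsilon>0$. There are a finite sum $H$ of full matrix algebras over complexes and a homomorphism $\pi:A_n\to H$ with the following property.*

*For every amplification $\sigma:H\to H^+$, finite set $G\subset H^+$ and $\delta>0$, there are:*

* *an index $m>n$ and an interval algebra $C$;*
* *homomorphisms $\xi_1:A_n\to C$ and $\xi_2:C\to A_m$;*
* *a cpc map $\Theta:H^+\to A_m$ that is $(G,\delta)$-multiplicative and $(G,\delta)$-split, with $\Theta(1)$ a projection orthogonal to $\xi_2(1)$,*

*such that*
$$\varphi_{n,m}(f)\approx_\varepsilon\Theta\sigma\pi(f)+\xi_2\xi_1(f)\qquad(f\in F).$$

*Proof.* The blocks of $A_n$ have orthogonal images, so we treat a single block $M_k(C(X))$. Let $F_0\subset C(X)$ be the set of matrix entries of $F$, and put $\varepsilon_0=\varepsilon/(4k^2)$. We work on the corner $C(X)e_{11}$, and extend all maps using the images of the matrix units.

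*Choice of $H$.* Embed $X$ in $\mathbb R^d$ with the supremum norm, and let $R$ be a retraction of a neighbourhood onto $X$. Choose $r>0$ so that $R$ is defined on the closed $6r$-neighbourhood of $X$. Require also that $|f(Ru)-f(Rv)|<\varepsilon_0$ for $f\in F_0$ and all $u,v$ in that neighbourhood with $|u-v|\le6r$. Choose $m_1$ by Lemma 1(b).

Consider a block of $A_{m_1}$ in which the image of $C(X)$ is nonzero. Let $S$ be the spectrum, and let $\rho_S$ be the induced homomorphism on $C(S)$. Choose a maximal subset $\{x_i\}\subset S$ with mutual distances at least $5r$. Let $Z$ be the union of the closed cubes of radius $6r$ about the $x_i$.

There is a continuous map $g:\mathbb R^d\to\mathbb R^d$ that moves points by at most $r$ and collapses the $r$-cube about each $x_i$ to $x_i$. Indeed, use a radial map on each $2r$-cube and the identity elsewhere. Then $g(S)\subset Z$. Define
$$\varphi'(f)=\rho_S(f\circ g|_S)\quad(f\in C(Z)),\qquad y_i=\rho_S\big((1-|\cdot-x_i|/r)_+\big).$$
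We have $\varphi'(f\circ R)\approx_{\varepsilon_0}\rho_S(f|_S)$ for $f\in F_0$. We also have $\varphi'(f)y_i=f(x_i)y_i$ for all $f\in C(Z)$. By Lemma 1(b), $y_i$ is nowhere zero.

Do this in every such block, and split each $Z$ into its components. We get complexes $Z_j$, homomorphisms $\pi_j(f)=f\circ R|_{Z_j}$, and homomorphisms $\varphi_j':C(Z_j)\to A_{m_1}$ with orthogonal ranges.

Every point of $Z_j$ is within $6r$ of some $x_i\in Z_j$. There is $c>0$ such that the corresponding $y_i$ have trace at least $c$ under all tracial states of $\varphi'_j(1)A_{m_1}\varphi'_j(1)$. Put $H=\bigoplus_jM_k(C(Z_j))$ and $\pi=(\pi_j)_j$.

*The decomposition.* Now let $\sigma,G,\delta$ be given. Let $G_j\subset C(Z_j)$ be a finite set containing $\pi_j(F_0)$ and the matrix entries of the $j$-th components of $G\cup G^2$. Let $\delta'<\varepsilon_0$ be small compared with $\delta$, allowing for the matrix sizes in $H^+$ and the norms of elements of $G$.

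Choose $N$ so that Proposition 7 applies for every $j$. Its data are $\pi_j(F_0)$, $G_j$, $\varepsilon_0$, $\delta'$, $c$, the points $x_i\in Z_j$, and the evaluation points of $\sigma$ in $Z_j$.

By Lemma 1(c), there is a stage $m_2$ at which every component of $\varphi_{m_1,m_2}\varphi_j'$ of rank less than $N$ is within $\varepsilon_0$, on $\pi_j(F_0)$, of a homomorphism with finite-dimensional range and the same unit. Include these homomorphisms in $\xi_2\xi_1$.

Let $q_j$ be the sum of the units of the other components. If $q_j$ has zero image in $A$, it vanishes at a finite stage and can be ignored. Otherwise the corner of $A$ defined by $q_j$ is $N$-admissible, since its Cuntz semigroup is an ideal of $\mathrm{Cu}(A)$. This corner receives a unital homomorphism from $\varphi_j'(1)A_{m_1}\varphi_j'(1)$, so the trace bound $c$ persists.

Apply Proposition 7 in this corner, and include $f\mapsto\xi(\pi_j(f)\circ\gamma)$ in $\xi_2\xi_1$. Put $\theta=e\varphi_1(\cdot)e$ and $\nu=k(1+L_j)$. The matrix units and the equivalences $r_i\sim e$ give a row $v\in M_{1,\nu}(A_m)$ with $v^*v=e\otimes1_\nu$. Define
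$$\Theta_j=v(\mathrm{id}_\nu\otimes\theta)(\cdot)v^*.$$
On the corner $C(Z_j)e_{11}$ we have $\Theta_j\sigma(f)=\theta(f)+\sum_if(z_{j,i})r_i$. So $\Theta=\sum_j\Theta_j$ satisfies the required approximation, with error at most $3k^2\varepsilon_0<\varepsilon$.

It remains to check that $\Theta$ is split. Let $w$ be the column with entries $v$ and $e'\otimes1_\nu$, so that $w^*w=\varphi_1(1)\otimes1_\nu$. Put
$$\rho_j=\mathrm{id}_\nu\otimes\xi(\cdot\circ\gamma),\qquad\rho_j'=w(\mathrm{id}_\nu\otimes\varphi_1)(\cdot)w^*.$$
By Proposition 7(b), $\Theta_j\oplus\rho_j$ is within $\nu^2\delta'$ of $\rho_j'$ on $G\cup G^2$. Moreover $\rho_j'(1)=\Theta_j(1)\oplus\rho_j(1)$, and the projections $\Theta_j(1)$ are orthogonal. We can therefore add over $j$, placing the $\rho_j$ in separate diagonal positions. For small $\delta'$, this shows that $\Theta$ is both $(G,\delta)$-split and $(G,\delta)$-multiplicative. ∎

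## 6. Two lemmas on building blocks

The *basic corners* of an algebra in $\mathcal S$ are the subalgebras $C_0(Y)e_{11}$ of its summands.

**Lemma 9.** *Let $D\in\mathcal S$, let $E\subset D$ be finite and let $\varepsilon>0$. There are an amplification $\sigma:D\to D^+$, a finite set $G\subset D^+$ and $\delta>0$ with the following property. Let $D'\in\mathcal S$ and let $\mu:D^+\to D'$ be cpc and $(G,\delta)$-multiplicative. Suppose $\mu|_J$ is $(G\cap J,\delta)$-split for each basic corner $J$. Then $\mu\sigma$ is within $\varepsilon$ on $E$ of a homomorphism.*

*Proof.* By (Q6), after strengthening $(G,\delta)$, we may assume that $\mu$ is a homomorphism on the constant functions. It is then an orthogonal sum of matrix extensions of ucp maps
$$\mu_0:C(Y)\to QM_r(C(W))Q,\qquad Y,W\in\mathcal Y,\quad Q\ne0.$$
So it suffices to treat a finite set $E\subset C(Y)$. We must find an amplification $\sigma$, independent of $\mu_0$, such that $(\mathrm{id}\otimes\mu_0)\sigma$ is close on $E$ to a homomorphism into the corresponding matrix algebra over $QM_r(C(W))Q$. If $Y$ is a point, an interval or a circle, take $\sigma=\mathrm{id}$ and use (Q6).

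Otherwise let $\sigma_1:C(Y)\to M_l(C(Y))$ be the amplification given by a fine finite net $S\subset Y$. Any two points $y,y'$ are joined by a chain of nearby distinct points of $S$. Shifting along the chain pairs the multisets $\{y\}\cup S$ and $\{y'\}\cup S$ closely. Thus $\sigma_1(E)$ has weak variation less than $\varepsilon/3$ if $S$ is fine enough. Take the constants of (Q4) for this set, including $L$.

Let $y_0$ be the base point. Suppose $\mu_0\oplus\rho\approx\rho'$ on a finite subset of $C_0(Y)$. Extend $\rho$ and $\rho'$ unitally to $C(Y)$, and add $f\mapsto f(y_0)(1-Q)$ to $\rho$. This gives a splitting of $\mu_0$ with the unit condition of (Q4). On $M_l(C(Y))$ put
$$\alpha_0=\mathrm{id}_l\otimes\big(\mu_0\oplus(\mathrm{ev}_{y_0}Q)^{\oplus12}\big),\qquad\alpha_1=\mathrm{id}_l\otimes(\mathrm{ev}_{y_0}Q)^{\oplus13L}.$$
For suitable $G$ and $\delta$, (Q4) shows that $(\alpha_0\oplus\alpha_1)\sigma_1$ is within $\varepsilon$ on $E$ of a homomorphism with the same unit. Up to a permutation, this composite equals $(\mathrm{id}\otimes\mu_0)\sigma$ for an amplification $\sigma$ independent of $\mu_0$. ∎

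A *test* on a C\*-algebra $H$ consists of a finite set $F\subset H$, a number $\delta>0$, and finitely many pairs $(\rho,G)$. In each pair, $\rho:C_0(Y)\to M_r(H)$ is a homomorphism with $Y\in\mathcal Y$, and $G\subset C_0(Y)$ is finite. A cpc map $\beta$ on $H$ *passes* the test if it is $(F,\delta)$-multiplicative and each $\beta\rho$ is $(G,\delta)$-split.

Homomorphisms pass every test. A test can be pushed forward along a homomorphism $\pi$. If $\beta$ passes the new test, then $\beta\pi$ passes the old one.

The next lemma is a variant of the factorizations in [D, G2].

**Lemma 10.** *Let $H$ be a finite sum of full matrix algebras over complexes. Fix a test on $H$, a finite set $F\subset H$ and $\varepsilon>0$. There are $D\in\mathcal S$ and a cpc map $\beta:H\to D$ that passes the test and has the following property.*

*For every amplification $\sigma_D:D\to D^+$, there are an amplification $\sigma:H\to H^+$, a finite-dimensional algebra $K$, and homomorphisms $\lambda:H\to K$ and $\alpha:D^+\oplus K\to H^+$ such that*
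$$\alpha\big(\sigma_D\beta(f),\lambda(f)\big)\approx_\varepsilon\sigma(f)\qquad(f\in F).$$

*Proof.* By treating summands separately and passing to matrix entries, we may assume $H=C(Z)$. Let $z_0$ be the base point.

The group $K_*(C_0(Z))$ is finitely generated. So there are $Y_1,\dots,Y_s\in\mathcal Y$, with $s\ge1$, such that $\bigoplus K_*(C_0(Y_i))\cong K_*(C_0(Z))$. The UCT gives a KK-equivalence. By (Q3) and (Q2), it and its inverse are represented by homomorphisms $a_i$ and cpc asymptotic morphisms $b_{i,t}$,
$$a_i:C_0(Y_i)\to M_{n_i}(C_0(Z)),\qquad b_{i,t}:C_0(Z)\to C_0(Y_i)\otimes\mathcal K.$$
Also by (Q2), $\bigoplus_i(a_i\otimes\mathrm{id})b_{i,t}$ is homotopic to a corner embedding of $C_0(Z)$.

Let $\beta_i:C(Z)\to M_R(C(Y_i))$ be the unital extension of the compression of $b_{i,t}$ to the first $R$ coordinates. Put $D=\bigoplus M_R(C(Y_i))$ and $\beta=(\beta_i)$. We will take $t$ large, and then $R$ large.

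We use the following observation.

(∗) *Suppose two cpc asymptotic morphisms into $E\otimes\mathcal K$ are homotopic. For large $t$, and then large $R$, their unitized compressions are joined by a path of ucp maps that are as multiplicative as prescribed.*

Indeed, at fixed $t$ the homotopy takes values in $C([0,1],E)\otimes\mathcal K$, and its compressions converge pointwise in norm. Any asymptotically vanishing discrepancy at the endpoints is bridged by line segments.

*The test.* The multiplicativity requirement holds for large $t$ and $R$. Let $\rho:C_0(Y)\to M_r(C(Z))$ occur in the test. The space $\operatorname{Hom}(C_0(Y),M_r)$ is path connected, and $\{z_0\}\subset Z$ is a cofibration. Hence $\rho$ is homotopic through homomorphisms to some $\rho_0$ with values in $M_r(C_0(Z))$. Applying $\beta_i$ to this fixed path gives a path that is as multiplicative as prescribed, for large $t$ and $R$.

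By (Q2) and (Q3), $b_{i,t}\rho_0$ is homotopic to a homomorphism $\psi$ into a finite matrix algebra over $C_0(Y_i)$. Apply (∗) and (Q1) to the concatenated, unitized path. We get point evaluations $\lambda'$ and a unitary $u$ such that $\beta_i\rho\oplus\lambda'$ is as close as required to $u(\psi\oplus\lambda')u^*$. Thus $\beta$ passes the test.

*The factorization.* Fix the constants of (Q1) for $(Z,F,\varepsilon)$, and extend each $a_i$ unitally. By (∗), we may assume that $\bigoplus a_i\beta_i$ is joined to $f\mapsto f\oplus f(z_0)1$ by a path with the required multiplicativity. We may also assume that each $\beta_i$ has this multiplicativity. Now fix $t$ and $R$.

Given $\sigma_D$, let $\alpha^0:D^+\to M_q(C(Z))$ be the unital direct sum of the matrix extensions of the $a_i$. Up to a permutation, $\alpha^0\sigma_D\beta$ is the direct sum of $\bigoplus a_i\beta_i$ and finitely many maps $f\mapsto\beta_i(f)(y)$.

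Move each such $y$ along a path to the base point of $Y_i$. There $\beta_i(f)$ equals $f(z_0)1_R$. Direct sums do not worsen multiplicativity. So $\alpha^0\sigma_D\beta$ is joined to $f\mapsto f\oplus f(z_0)1_{q-1}$ by a path to which (Q1) applies.

Let $z_1,\dots,z_L$ and $u$ be given by (Q1). Put $K=\mathbb C^L$, $\lambda(f)=(f(z_l))_l$, and
$$\alpha(d,k)=u\big(\alpha^0(d)\oplus(k\otimes1_q)\big)u^*,\qquad\sigma(f)=f\oplus f(z_0)1_{q-1}\oplus(\lambda(f)\otimes1_q).\qquad∎$$

## 7. Proof of Theorem A

The implications (1)⇒(2)⇒(5), (1)⇒(3), (4)⇒(5) and (6)⇒(7) are standard. Proposition 2 gives (3)⇒(6). Robert [R] proved that nuclear dimension at most ℓ implies ℓ-comparison, which gives (5)⇒(7). It remains to deduce (1) and (4) from (7).

We may assume that $A$ has full matrix blocks over complexes, by the standard reductions in [GJLP, 2.5 and 2.7]. Explicitly, $A\otimes\mathcal K$ always has such a presentation. It inherits the ideal property and (7), and has the same decomposition rank as $A$. Suppose $A\otimes\mathcal K=\lim D_n$ with $D_n\in\mathcal S$. Lift the successive differences of an increasing approximate unit of projections of $A$, up to equivalence, to matrix algebras over the $D_n$. This presents $A$ as a limit of corners of such matrix algebras, which is a reduction.

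### (7)⇒(1)

Call a cpc map $\alpha:D\to A_m$ *$(E,\varepsilon)$-correctable* if there is a test on $A_m$ with the following property: whenever $D'\in\mathcal S$ and $\chi:A_m\to D'$ passes the test, $\chi\alpha$ is within $\varepsilon$ on $E$ of a homomorphism.

Put $\varepsilon_n=2^{-n}$. We construct the data of (Q5) for a subsequence $(A_{m_n})$, with $D_n\in\mathcal S$ and with $\alpha_n$ being $(E_n,\varepsilon_n)$-correctable. Start with $m_1=1$, $D_1=\mathbb C$, $E_1=\{0\}$ and $\alpha_1=0$. As each algebra is constructed, fix a dense sequence in its unit ball.

Suppose $m_n,D_n,E_n,\alpha_n$ are given. Choose finite sets of contractions $F_n\subset A_{m_n}$ and $\widehat E_n\subset D_n$ as follows. The set $F_n$ contains $\alpha_n(E_n)$ and the image of $F_{n-1}$. The set $\widehat E_n$ contains $E_n$. Each contains the images of the first $n$ terms of the dense sequences chosen so far in its own system.

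Take a test witnessing correctability of $\alpha_n$. Strengthen it so that passing it implies $(F_n,\varepsilon_n)$-multiplicativity.

**Step 1.** Apply Theorem 8 to $(F_n,\varepsilon_n/2)$ to get $\pi:A_{m_n}\to H$. Apply Lemma 10 to the pushed-forward test, the set $\pi(F_n)$ and $\varepsilon_n/2$. This gives $\beta:H\to D$.

By correctability, there is a homomorphism $\psi':D_n\to D$ within $\varepsilon_n$ of $\beta\pi\alpha_n$ on $E_n$. Put
$$E'=\psi'(\widehat E_n)\cup\beta\pi(F_n)\cup\{1_D\}.$$

**Step 2.** Choose $\varepsilon'>0$ small compared with $\varepsilon_{n+1}$; the requirement appears at the end of Step 4. Lemma 9 for $(D,E',\varepsilon')$ gives $\sigma_D,G,\delta$. Lemma 10 then gives $\sigma,K,\lambda,\alpha$.

Now use the second part of Theorem 8 to get $m_{n+1},C,\xi_1,\xi_2,\Theta$. Since $\Theta$ is chosen last, we can arrange the following.

* The map $\Theta\alpha|_{D^+}$ is $(G,\delta/3)$-multiplicative and $(G,\delta/3)$-split.
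* The map $\Theta\alpha$ is $\varepsilon'$-multiplicative on the compact set $(\sigma_D(E')\cup\{0\})\times\operatorname{Ball}(K)$.
* The map $\Theta\alpha|_K$ satisfies, with half the allowed error, the multiplicativity required by (Q6) for approximation within $\varepsilon'$ on $\operatorname{Ball}(K)$.

**Step 3.** Define
$$D_{n+1}=D\oplus K\oplus C,\qquad\beta_n=(\beta\pi,\lambda\pi,\xi_1),\qquad\alpha_{n+1}(d,k,c)=\Theta\alpha(\sigma_D(d),k)+\xi_2(c).$$
The map $\beta_n$ is $(F_n,\varepsilon_n)$-multiplicative. On $F_n$ we have
$$\alpha_{n+1}\beta_n\approx_{\varepsilon_n/2}\Theta\sigma\pi+\xi_2\xi_1\approx_{\varepsilon_n/2}\varphi_{m_n,m_{n+1}}.$$

The homomorphism $(\lambda\pi,\xi_1)$ passes every test. So there is a homomorphism $\psi'':D_n\to K\oplus C$ within $\varepsilon_n$ of $(\lambda\pi,\xi_1)\alpha_n$ on $E_n$. Put
$$\psi_n=(\psi',\psi''),\qquad E_{n+1}=\psi_n(\widehat E_n)\cup\beta_n(F_n).$$
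Then $\psi_n\approx_{\varepsilon_n}\beta_n\alpha_n$ on $E_n$. We have $E_{n+1}\subset E'\times\operatorname{Ball}(K)\times\operatorname{Ball}(C)$ and $\Theta(1)\perp\xi_2(1)$. Hence $\alpha_{n+1}$ is cpc and $(E_{n+1},\varepsilon_{n+1})$-multiplicative.

**Step 4.** We show that $\alpha_{n+1}$ is correctable. Let $J$ be a basic corner of $D^+$ and put $\mu=\Theta\alpha|_J$. By Step 2, there are homomorphisms $\rho,\rho'$ with $\mu\oplus\rho\approx_{\delta/3}\rho'$ on $G\cap J$. For each $J$, put $(\rho,G\cap J)$ and $(\rho',G\cap J)$ into a test of tolerance at most $\delta/3$.

Suppose $\chi:A_{m_{n+1}}\to D'\in\mathcal S$ passes this test. Then there are homomorphisms $\nu_1,\dots,\nu_4$ with
$$\chi\rho\oplus\nu_1\approx_{\delta/3}\nu_2,\qquad\chi\rho'\oplus\nu_3\approx_{\delta/3}\nu_4\qquad\text{on }G\cap J.$$
Since $\chi$ is completely contractive, it follows that, up to a permutation,
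$$\chi\mu\oplus\nu_2\oplus\nu_3\approx_\delta\nu_4\oplus\nu_1\qquad\text{on }G\cap J.$$
Thus $\chi\mu$ is $(G\cap J,\delta)$-split.

Now strengthen the multiplicativity part of the test. Lemma 9 then applies to $\chi\Theta\alpha|_{D^+}$, and (Q6) applies to the restrictions of $\chi\alpha_{n+1}$ to $K$ and $C$. So on each of $D$, $K$ and $C$, the map $\chi\alpha_{n+1}$ is within $\varepsilon'$ of a homomorphism, both on the unit and on the components of $E_{n+1}$.

We may also require $\chi\alpha_{n+1}$ to be $2\varepsilon'$-multiplicative on the three units. The units of the three homomorphisms then have pairwise products of norm at most $4\varepsilon'$. They can be made orthogonal by conjugating with unitaries whose distance from 1 tends to zero with $\varepsilon'$, uniformly in all other data.

The sum of the conjugated homomorphisms is a homomorphism $D_{n+1}\to D'$. It is within $\varepsilon_{n+1}$ of $\chi\alpha_{n+1}$ on $E_{n+1}$, provided $\varepsilon'$ was small enough in terms of $\varepsilon_{n+1}$ alone.

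This completes the induction. By (Q5), $A\cong\lim(D_n,\psi_n)$ with $D_n\in\mathcal S$. This proves (1) and the assertion about full matrix blocks.

### (7)⇒(4)

Let $F\subset A_n$ be a finite set of contractions and let $\varepsilon>0$. Take $\pi:A_n\to H$ from Theorem 8.

Amplify each summand of $H$ repeatedly, using increasingly dense sets of evaluation points. The limit of each summand is a simple unital Goodearl algebra of finite decomposition rank. By [CETWW], a simple unital C\*-algebra of finite decomposition rank has decomposition rank at most one.

Order zero maps on finite-dimensional algebras are given by stable relations [KW]. They can therefore be approximated by order zero maps into a finite stage. A composite of amplifications is an amplification. We thus obtain an amplification $\sigma:H\to H^+$, finite-dimensional algebras $K^0,K^1$, and completely positive maps
$$H\xrightarrow{\ s\ }K^0\oplus K^1\xrightarrow{\ t\ }H^+$$
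such that $\|s\|\le1$, $\|t\|<1+\varepsilon$, each $t|_{K^i}$ has order zero, and $ts\approx_\varepsilon\sigma$ on $\pi(F)$.

Apply the second part of Theorem 8. Choose $\Theta$ so multiplicative that each $\Theta t|_{K^i}$ is within $\varepsilon$ of an order zero map into $\Theta(1)A_m\Theta(1)$. The interval algebra $C$ has decomposition rank at most one, and $\xi_2(C)$ is orthogonal to this corner. So the two approximations can be added colour by colour.

After rescaling, we obtain cpc maps $A_n\to K'\to A$ with $K'$ finite-dimensional, where the second map is a sum of two order zero maps on complementary summands. Their composite approximates the canonical map on $F$ to within a fixed multiple of $\varepsilon$.

Finally, $A$ is nuclear, and cpc maps from matrix algebras into $A$ can be approximately lifted to finite stages. So $\mathrm{id}_A$ approximately factors through the canonical maps $A_n\to A$ by cpc maps $A\to A_n$. Composing with the approximations above gives $\operatorname{dr}A\le1$. ∎

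### Proof of Corollary B

(a) 𝒵-stability implies (6) by [Rø]. Conversely, a separable algebra with finite decomposition rank, the ideal property and no nonzero elementary subquotients is 𝒵-stable [RT].

(b) This follows from (5)⇒(4), since each of the two dimensions is zero exactly for AF algebras.

(c) By (2), the classification theorem of [GJL] for AH algebras with the ideal property and no dimension growth applies. ∎
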